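\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\T{\mathbb{T}}
\def\D{\mathbb{D}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\SCont}{SCont}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{On contact mapping classes of prequantizations and tori in the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Allout and Sa\u{g}lam that the first
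integral cohomology of a suitable symplectic manifold injects into the contact
mapping class group of its prequantization. The proof shows that every period
of a class in the kernel is the symplectic area of a torus with zero Chern
number. We also recover their examples of smoothly trivial contact mapping
classes of infinite order.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a closed co-oriented contact manifold $(V,\xi)$ is to
distinguish the components of the group $\Cont(V,\xi)$ of its co-orientation
preserving contactomorphisms. This note treats a \emph{prequantization}
$(V,\lambda)$ of a closed connected integral symplectic manifold $(M,\omega)$.
Thus $\pi:V\to M$ is a principal bundle with group $\S^1=\R/\Z$, the form
$\lambda$ is a connection with $d\lambda=\pi^*\omega$, and $\xi=\ker\lambda$.

For a smooth map $f:M\to\S^1$, the time-one map of the symplectic gradient of
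$df$ lifts to an element $L_f$ of the group $\SCont(V,\lambda)$ of
diffeomorphisms preserving $\lambda$. This gives a homomorphism
\[
\I:H^1_{dR}(M,\Z)\to\pi_0(\SCont(V,\lambda))\to\pi_0(\Cont(V,\xi)),
\qquad [df]\mapsto[L_f].
\]
Our purpose is to give a simpler proof of the main theorem of Allout and
Sa\u{g}lam.

\begin{theorem}[{\cite[Theorem 1.1]{AS}}]\label{main}
Let $(V,\lambda)\to(M,\omega)$ be a prequantization, and assume the following.
\begin{enumerate}
\item On $\pi_2(M)$, either $[\omega]=0$, or $c_1(TM)=\kappa[\omega]$ for some
$\kappa\neq0$.
\item Every abelian subgroup of $\pi_1(M)$ has rank at most one.
\end{enumerate}
Then $\I$ is injective.
\end{theorem}

The two alternatives in (1) need no separate treatment, because we only use
their common consequence:
\begin{equation}\label{star}\tag{$*$}
\text{a sphere in $M$ with zero Chern number has zero symplectic area.}
\end{equation}

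Here is the argument in brief. Take a contact isotopy from $\Id$ to $L_f$,
project it to $M$, and undo the symplectic flow of $df$. The result is a loop
of maps $V\to M$ based at $\pi$, which sweeps a lift of any loop $\gamma$ in
$M$ into a torus. The area of this torus is $\int_\gamma df$ by Stokes'
theorem. Its Chern number is zero, since the maps carry frames of $\xi$ to
frames of $TM$. By (2) a multiple of the torus is homologous to a sphere, so
\eqref{star} gives $\int_\gamma df=0$.

The proof in \cite{AS}, which is the only earlier one we know, works with
conjugacy classes in the fundamental groups of $V$ and of the bundle
$\CSp(\xi)$ of conformally symplectic frames of $\xi$. It computes the action
of $L_f$ on loops in each of these spaces. It then constructs and computes a
Maslov-type index, in order to show that the \emph{Reeb frame loop}, the orbit
of a frame under the circle action, has infinite order. Finally it applies a
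lemma on central extensions, once for each alternative in (1). None of these
steps occurs in our proof. The statement about the Reeb frame loop is of
independent interest, so we show separately that it follows from \eqref{star}
in a few lines.

\begin{proposition}[{\cite[Proposition 1.2]{AS}}]\label{reeb}
Under assumption \textup{(1)}, the Reeb frame loop has infinite order in
$\pi_1(\CSp(\xi))$, and the circle action has infinite order in
$\pi_1(\Cont(V,\xi))$.
\end{proposition}

We also include the main application of Theorem \ref{main}. It concerns the
natural map $\J:\pi_0(\Cont(V,\xi))\to\pi_0(\Diff(V))$.

\begin{theorem}[{\cite[Theorem 1.3]{AS}}]\label{examples}
Let $(V,\lambda)$ be a prequantization of
$(\C P^n\times\Sigma_g,\omega_{FS}\oplus\omega_0)$, where $n\geq1$, lines have
unit area for the Fubini--Study form $\omega_{FS}$, and $\omega_0$ is an
integral area form on the closed surface $\Sigma_g$ of genus $g\geq2$. Then
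$\I:H^1_{dR}(\Sigma_g,\Z)\to\pi_0(\Cont(V,\xi))$ is injective. The composition
$\J\circ\I$ is trivial if $n$ is odd, and is trivial on
$2H^1_{dR}(\Sigma_g,\Z)$ if $n$ is even.
\end{theorem}

We now describe the earlier work on which we draw. Our model is a known
argument for the vanishing of the flux group. McDuff \cite{McD} proved that
$c_1$ vanishes on the tori swept out by a loop of symplectomorphisms. The
consequence that monotone manifolds have trivial flux group appears in the work
of Lupton and Oprea \cite{LO}. Lalonde, McDuff and Polterovich
\cite[Section 3]{LMP} replace these tori by spheres when the orbits of the loop
are contractible. Atallah \cite{At} combines the two steps for manifolds that
are monotone on $\pi_2$, and his argument is the closest to ours. These results
do not apply as they stand, because a contact isotopy of $V$ need not descend
to $M$. What we add is that a loop of maps $V\to M$ serves just as well as a
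loop of symplectomorphisms. On the contact side, the use of frames along loops
to detect mapping classes goes back to Gompf \cite{Gom}. It was developed by
Ding and Geiges \cite{DG} and by Gironella \cite{Gi}, and it also underlies
\cite{AS}. No result of these papers is assumed below.

\subsection*{Further discussion}
Our tori exist over any base, and the assumptions of Theorem \ref{main} serve
only to show that they have zero area. Other assumptions do this too. For
example, (2) may be replaced by the condition that the center of $\pi_1(M)$ is
a torsion group, see Remark \ref{variants}. We do not address the question,
raised in \cite{AS}, of whether $\ker\I$ always equals the flux group.

\subsection*{Outline of the paper}
Section \ref{sec2} recalls the definition of $\I$. Section \ref{sec3} proves
Theorem \ref{main}, and then Proposition \ref{reeb} and Theorem \ref{examples}.

\section{Generalities on the lifts $L_f$}\label{sec2}

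The maps in this section are those of \cite[Section 3]{AS}. Write $\phi_\theta$
for the action of $\theta\in\S^1$ on $V$. As usual, loops and isotopies are
taken to be smooth.

A map $f:M\to\S^1$ defines the gauge transformation
$G_f(p)=\phi_{f(\pi(p))}(p)$. Since $\lambda$ is a connection,
\begin{equation}\label{G}
\pi\circ G_f=\pi,\qquad G_f^*\lambda=\lambda+\pi^*df.
\end{equation}
For a closed $1$-form $\alpha$ on $M$, define $X_\alpha$ by
$\imath_{X_\alpha}\omega=-\alpha$, and let $Y_\alpha$ be its lift tangent to
$\xi$. Let $h_\alpha$ and $\Phi_\alpha$ be the time-one maps of $X_\alpha$ and
$Y_\alpha$, so that $h_\alpha$ is a symplectomorphism. Cartan's formula gives
$\mathcal{L}_{Y_\alpha}\lambda=-\pi^*\alpha$ and
$\mathcal{L}_{Y_\alpha}\pi^*\alpha=0$. Hence
\begin{equation}\label{Phi}
\pi\circ\Phi_\alpha=h_\alpha\circ\pi,\qquad
\Phi_\alpha^*\pi^*\alpha=\pi^*\alpha,\qquad
\Phi_\alpha^*\lambda=\lambda-\pi^*\alpha.
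\end{equation}
It follows that
\[
L_f:=\Phi_{df}\circ G_f
\]
preserves $\lambda$ and covers $h_{df}$. The order of the two factors is
immaterial, since $\Phi_{df}$ is $\S^1$-equivariant and $f\circ h_{df}=f$.

Every class in $H^1_{dR}(M,\Z)$ has the form $[df]$. Two maps with the same
class differ by a real function $H$, and $L_{f+tH}$ joins their lifts. So
$\I([df])=[L_f]$ is well defined. It is a homomorphism because the path
\[
\Phi_{df+t\,dg}\circ G_f\circ\Phi_{(1-t)dg}\circ G_g,\qquad t\in[0,1],
\]
joins $L_f\circ L_g$ to $L_{f+g}$ and preserves $\lambda$ by \eqref{G} and
\eqref{Phi}.

\section{The classes $[L_f]$ in $\pi_0(\Cont(V,\xi))$ and in
$\pi_0(\Diff(V))$}\label{sec3}

The first lemma holds for every prequantization.

\begin{lemma}\label{torus}
Suppose that $L_f$ is isotopic to $\Id$ in $\Cont(V,\xi)$. Then for every loop
$\gamma:\S^1\to M$ there is a map $u:\T^2\to M$ with symplectic area
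$\int_\gamma df$ and Chern number zero.
\end{lemma}

\begin{proof}
Let $(\psi_t)_{t\in[0,1]}$ be a contact isotopy from $\Id$ to $L_f$, and put
\[
K_t=\Phi_{t\,df}^{-1}\circ\psi_t,\qquad
F_t=\pi\circ K_t=h_{t\,df}^{-1}\circ\pi\circ\psi_t.
\]
Then $K_0=\Id$ and $K_1=G_f$, so $F_0=F_1=\pi$. As the fibers of $\pi$ are
connected, $\gamma$ lifts to a loop $\delta$ in $V$. The formula
\[
u(t,s)=F_t(\delta(s))
\]
therefore defines a torus in $M$. It is the projection of the cylinder
$(t,s)\mapsto K_t(\delta(s))$ in $V$. Since $\pi^*\omega=d\lambda$, Stokes'
theorem and \eqref{G} give
\[
\int_{\T^2}u^*\omega=\int_\delta(G_f^*\lambda-\lambda)=\int_\gamma df.
\]

Next, $dF_t:(\xi_p,d\lambda)\to(T_{F_t(p)}M,\omega)$ is a symplectic
isomorphism up to a positive factor, because this is true of each of
$d\psi_t|_\xi$, $d\pi|_\xi$ and $dh_{t\,df}^{-1}$. Symplectic vector bundles
over a circle are trivial, so we may choose a symplectic frame $e(s)$ of $\xi$
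along $\delta$. The frames $dF_t(e(s))$ agree at $t=0$ and $t=1$, since
$F_0=F_1$. After rescaling, they trivialize the symplectic vector bundle $u^*TM$
over $\T^2$. Hence $c_1(u^*TM)=0$.
\end{proof}

The second lemma is the standard compression of a torus.

\begin{lemma}\label{sphere}
If $u:\T^2\to M$ is not injective on $\pi_1$, then a positive multiple of
$u_*[\T^2]\in H_2(M,\Z)$ is represented by a sphere.
\end{lemma}

\begin{proof}
Let $(a,b)\in\Z^2=\pi_1(\T^2)$ be a non-zero element of the kernel. The matrix
$\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$ defines a
covering $q:\T^2\to\T^2$ of degree $a^2+b^2$, and $u\circ q$ maps the circle
$\S^1\times\{0\}$ to a loop that bounds a disc in $M$. Cut the torus along this
circle, and close both ends of the resulting cylinder with this disc. The two
copies of the disc have opposite orientations, so we obtain a sphere in the
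class $(a^2+b^2)\,u_*[\T^2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[df]\in\ker\I$, let $\gamma$ be a loop in $M$, and take $u$ from Lemma
\ref{torus}. By (2), $u$ is not injective on $\pi_1$. Lemma \ref{sphere} then
gives a sphere with Chern number zero and area $m\int_\gamma df$, for some
$m>0$. By \eqref{star}, $\int_\gamma df=0$. This holds for all $\gamma$, so
$[df]=0$.
\end{proof}

\begin{remark}\label{variants}
The same proof gives the injectivity of $\I$ in two further cases, which
parallel the results on flux groups in \cite{LO} and \cite{At}.

(a) If $[\omega]$ is a multiple of $c_1(TM)$ in $H^2(M,\R)$, then Lemma
\ref{torus} alone suffices, whatever $\pi_1(M)$ is.

(b) Assume (1), and that the center of $\pi_1(M)$ is a torsion group. In Lemma
\ref{torus}, fix the isotopy and a point $p\in V$, and take $\gamma$ and
$\delta$ based at $\pi(p)$ and $p$. The loop $u(t,0)=F_t(p)$ does not depend on
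$\gamma$, and it commutes with $u(0,\cdot)=\gamma$ in $\pi_1(M)$. So it is
central and has finite order, and Lemma \ref{sphere} applies again. An example
that violates (2) is $\C P^n\times\Sigma_g\times\Sigma_{g'}$ with $g,g'\geq2$
and an integral product form.
\end{remark}

We turn to the other two statements of the introduction.

\begin{proof}[Proof of Proposition \ref{reeb}]
Let $e$ be a symplectic frame of $\xi$ at some point. Suppose that the loop
$\theta\mapsto d\phi_{k\theta}(e)$ bounds a disc in $\CSp(\xi)$. Such a disc is
a map $j:\D\to V$ together with a conformally symplectic frame of $j^*\xi$.
Project both to $M$. Since $\pi\circ\phi_\theta=\pi$, the projected map and
frame are constant on $\partial\D$. So they define a sphere
$\D/\partial\D\to M$ with Chern number zero. Its area is
$\int_{\partial\D}j^*\lambda=k$, and \eqref{star} gives $k=0$. The second claim
follows, since a contraction of $(\phi_{k\theta})_{\theta\in\S^1}$ in
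$\Cont(V,\xi)$, applied to $e$, yields such a disc.
\end{proof}

The next statement, and the idea of contracting the circle action fiberwise,
come from \cite[Proposition 3.12]{AS}. We shorten the proof by trivializing
over a punctured surface.

\begin{proposition}\label{smooth}
Let $(V,\lambda)$ be a prequantization of $M=W\times\Sigma_g$, with $W$ simply
connected, and let $Z$ be the restriction of $V$ to $W\times\{pt\}$. If the
loop $(\phi_{k\theta}|_Z)_{\theta\in\S^1}$ is contractible in $\Diff(Z)$, then
$\J\circ\I$ is trivial on $kH^1_{dR}(M,\Z)=kH^1_{dR}(\Sigma_g,\Z)$.
\end{proposition}

\begin{proof}
Fix $x_0\in\Sigma_g$. Any integral class is represented by a map
$f:\Sigma_g\to\S^1$ that vanishes near $x_0$: take any representative and
subtract a cut-off of a local real lift. We regard $f$ as a map on $M$. The
path $\Phi_{tk\,df}\circ G_{kf}$ joins $G_{kf}$ to $L_{kf}$, so it suffices to
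join $G_{kf}$ to $\Id$ in $\Diff(V)$.

The surface $\Sigma'=\Sigma_g\setminus\{x_0\}$ is homotopy equivalent to a
graph, and $H^1(W,\Z)=0$. By the K\"unneth formula, the restriction
$H^2(W\times\Sigma',\Z)\to H^2(W,\Z)$ is an isomorphism. Principal circle
bundles are classified by their Euler classes, so
$V|_{W\times\Sigma'}\cong Z\times\Sigma'$ as principal bundles. In these terms
$G_{kf}(z,x)=(\phi_{kf(x)}(z),x)$.

Choose a smooth based contraction $R_{t,\theta}\in\Diff(Z)$, with
$R_{0,\theta}=\phi_{k\theta}|_Z$ and $R_{1,\theta}=R_{t,0}=\Id$. The
diffeomorphisms $(z,x)\mapsto(R_{t,f(x)}(z),x)$ equal the identity for $x$ near
$x_0$. Hence they extend to $V$, where they form an isotopy from $G_{kf}$ to
$\Id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
We have $c_1(TM)=(n+1)[\omega]$ on $\pi_2(M)=\pi_2(\C P^n)$, and the abelian
subgroups of $\pi_1(M)=\pi_1(\Sigma_g)$ are cyclic. So $\I$ is injective by
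Theorem \ref{main}. The Euler class of $Z\to\C P^n$ is a generator, so $Z$ is
the sphere $\S^{2n+1}\subset\C^{n+1}$ with the circle acting by scalars. This
loop is a product of $n+1$ full rotations of coordinate planes, so it
represents $n+1$ in $\pi_1(\SO(2n+2))=\Z/2\Z$. Thus Proposition \ref{smooth}
applies with $k=1$ if $n$ is odd, and with $k=2$ if $n$ is even.
\end{proof}

\end{document}
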